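\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathcal{R}}
\newcommand{\spl}{\,|\,}

\title{$\top$-avoiding rectangulations and the inversion sequence classes\\
$I(010,101,120,201)$ and $I(011,201)$:\\ a proof with one generating tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asinowski and Polley proved that $\top$-avoiding strong rectangulations are in
bijection with four classes of inversion sequences, including
$I(010,101,120,201)$ and $I(011,201)$, and that four statistics can be matched
across these classes. This settled a conjecture of Yan and Lin. We give a short,
self-contained proof of their theorem, with all four statistics. The new
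observation is that $I(011,201)$, when grown by inserting a last zero, has the
same generating tree as the other classes. In particular, the conjecture of Yan
and Lin follows without any use of rectangulations.
\end{abstract}

\section{Introduction}

A rectangulation is a tiling of a rectangle by rectangles. Many natural families
of rectangulations are defined by forbidding configurations of segments; see
Merino and M\"utze~\cite{MM} and Asinowski and Polley~\cite{AP}. The smallest
such configuration is the joint $\top$. The main theorem of~\cite{AP} says that
$\top$-avoiding strong rectangulations are equinumerous with each of the classes
\[
\begin{aligned}
I^{(6)}&=I(010,100,120,210), &\qquad I^{(7)}&=I(010,101,120,201),\\
I^{(8)}&=I(010,110,120,210), & J&=I(011,201),
\end{aligned}
\]
and that the numbers of rectangles on the four sides correspond to four
statistics of inversion sequences. It implies the conjecture of Yan and
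Lin~\cite[Conjecture~8.3]{YL} that $J$ is counted by the sequence
A279555~\cite{OEIS}. We know of no other proof of this conjecture.

The proof in~\cite{AP} starts from two different generating trees, T1 for
$I^{(6)}$ and T2 for $J$, both due to Pantone~\cite{P}, and realizes each of
them on rectangulations. For T1 this is the classical insertion of a corner
rectangle. Most of the work concerns T2. It needs a second insertion, which
shifts, extends and truncates segments. The statistics are then obtained from an
analysis of the values that can be appended to a member of $J$, together with
canonical drawings and a labeling based on heaps of pieces.

We show that the second tree can be dispensed with: \emph{T1 is itself a
generating tree for $J$}. To find the parent of a sequence, delete its last zero
and lower the later entries by one; if this repeats the largest earlier value,
turn the repetition into a zero. Checking this takes about a page, and the four
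statistics can be read off in the process.

The tree T1 is Pantone's. Its interpretation on rectangulations and the
structure of $I^{(6)},I^{(7)},I^{(8)}$ are from~\cite{AP}; we prove both here,
so that nothing is assumed. Corner deletion goes back to~\cite{H,ABP}; see
also~\cite{MM} for strong rectangulations. Our operation on $J$ was suggested by
following corner deletion through the encoding of~\cite{AP}. It resembles the
``growth on the left'' of Corteel, Martinez, Savage and Weselcouch~\cite{CMSW}
and Testart~\cite{T}, which acts at the first zero rather than the last. Ma,
Mansour and Zhang~\cite{MMZ} recently used a decomposition at the last zero to
compute the generating function of the subclass $I(011,201,210)$.

Section~\ref{sec:def} fixes the terminology. We introduce T1 in
Section~\ref{sec:tree}, treat rectangulations and $I^{(6)},I^{(7)},I^{(8)}$ in
Section~\ref{sec:old}, and treat $J$ in Section~\ref{sec:new}. The main result,
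Theorem~\ref{thm:main}, is assembled in Section~\ref{sec:summary}.

\section{Definitions and basics}\label{sec:def}

\subsection{Rectangulations}

A \emph{rectangulation} of size $n$ is a tiling of an axis-parallel box by $n$
rectangles, no four of which share a corner. The sides of the box are called
N, E, S, W. An \emph{E-rectangle} is a rectangle touching E, and likewise for
the other sides. The \emph{NE-rectangle} is the one in the top right corner.
A \emph{segment} is a maximal straight union of sides of rectangles that is not
a side of the box.

Two rectangles are \emph{in contact} if their boundaries share an interval of
positive length; each is then a left, right, upper or lower contact of the
other. A \emph{strong rectangulation} is a rectangulation considered up to
bijections of rectangles that preserve contacts and their
directions.\footnote{This is the equivalence used by Reading~\cite{Re}. The
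definition in~\cite{AP} also requires the left--right and above--below relations
to be preserved. That is automatic, since these relations are generated by pairs
of rectangles on opposite sides of a segment, and the rectangles along a segment
are recovered by following the contacts across it.}

A rectangulation \emph{avoids $\top$} if no vertical segment has its upper
endpoint on a horizontal segment, that is, if all vertical segments reach N. In
that case
\begin{equation}\label{eq:one}
\text{every horizontal segment is the top side of a single rectangle,}
\end{equation}
because two adjacent rectangles directly below it would be separated by a
$\top$ joint. We write $R^s(\top)$ for the class of $\top$-avoiding strong
rectangulations. A subscript $n$ on any class restricts it to size $n$.

\subsection{Inversion sequences}

An \emph{inversion sequence} of size $n\ge1$ is a word $e=e_1\cdots e_n$ of
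integers with $0\le e_p\le p-1$. It \emph{avoids} a pattern if none of its
subsequences is order-isomorphic to that pattern, and $I(\cdots)$ denotes the
class avoiding the listed patterns. An entry $e_p$ is \emph{high} if $e_p=p-1$.
It is a \emph{left-to-right maximum} if it is strictly larger than all earlier
entries, and a \emph{right-to-left minimum} if it is strictly smaller than all
later ones. The \emph{bounce} of $e$ is $n-\max e$. The maximum of the empty
word is taken to be $0$.

\section{One generating tree for five classes}

\subsection{The sequence A279555 and the tree T1}\label{sec:tree}

The sequence A279555 begins $1,2,5,15,51,189,746$ for $n=1,\dots,7$. It is
defined as the counting sequence of $I^{(8)}$, which Martinez and
Savage~\cite{MS} showed to be equinumerous with $I^{(6)}$. Callan and
Mansour~\cite{CM} showed the same for $I^{(7)}$; the superscripts refer to their
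Class~166. Pantone~\cite[Section~6.5]{P} gave the following tree for $I^{(6)}$.

\medskip
\noindent\textbf{Generating Tree T1.} The root has type $(1,0)$, and the steps are
\[
\begin{array}{lll}
A_i\colon & (k,\ell)\longrightarrow(k-i,\,i), & 0\le i\le k-1,\\[2pt]
B_j\colon & (k,\ell)\longrightarrow(k+1,\,j), & 0\le j\le \ell.
\end{array}
\]

A class \emph{grows according to T1} if it has one object of size $1$, of type
$(1,0)$; each object of type $(k,\ell)$ has one child for each of these steps,
one size larger and of the indicated type; and each object of size at least $2$
arises as a child in exactly one way. The objects of size $n$ then correspond
bijectively to the paths of $n-1$ steps from the root.

A step in a path is \emph{initial} if it is a $B$-step with no $A$-step before
it. It is \emph{full} if it is the step $A_{k-1}$ taken from a type $(k,\ell)$.
The \emph{profile} of a path ending at type $(k,\ell)$, and of the corresponding
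object, is
\[
\bigl(\,1+\#\text{initial steps},\quad 1+\#A\text{-steps},\quad k,\quad
1+\#\text{full steps}\,\bigr).
\]
All the statistics considered below equal $1$ on the object of size $1$. To
identify them with entries of the profile, it is therefore enough to see how one
step changes them.

\subsection{$\top$-avoiding strong rectangulations and the classes $I^{(6)}$,
$I^{(7)}$, $I^{(8)}$}\label{sec:old}

The constructions in this section are those of~\cite{AP}. The \emph{type} of
$\R\in R^s(\top)$ is $(k,\ell)$, where $k$ is the number of E-rectangles and
$\ell$ is the number of joints in the interior of the left side of the
NE-rectangle.

\begin{prop}\label{prop:rect}
The class $R^s(\top)$ grows according to T1. The profile of a rectangulation
lists its numbers of W-, N-, E- and S-rectangles, in this order.
\end{prop}

\begin{proof}
Let $\R$ have type $(k,\ell)$ and NE-rectangle $Y$. We create a new
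NE-rectangle $X$ as in Figure~\ref{fig:rect}.
\begin{itemize}
\item[$A_i$:] Shorten the top $i+1$ E-rectangles slightly from the right, and
let $X$ fill the freed strip.
\item[$B_j$:] Cut $Y$ horizontally, avoiding the $\ell$ joints on its left side
and leaving $j$ of them above the cut. Let $X$ be the upper piece.
\end{itemize}
The results avoid $\top$ and have types $(k-i,i)$ and $(k+1,j)$.

Conversely, let $X$ be the NE-rectangle of a $\top$-avoiding rectangulation of
size at least $2$. The lower left corner of $X$ has exactly one of the shapes
$\bot$ and $\vdash$, where the sides of the box count as lines. In the first
case the left side of $X$ is a whole segment. Deleting $X$ and stretching its
left contacts to E undoes an $A$-step; by~\eqref{eq:one}, the width of $X$ does
not affect any contacts. In the second case the bottom side of $X$ is a whole
segment. By~\eqref{eq:one}, erasing it merges two rectangles into one and undoes
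a $B$-step. In both cases all remaining vertical segments still reach N.

These operations respect strong equivalence. Indeed, $A_i$ only adds the
contacts of $X$ with the top $i+2$ E-rectangles of $\R$ (with all $k$ of them if
$i=k-1$). In $B_j$, the left contacts $Z_0,\dots,Z_\ell$ of $Y$, if any, listed
downwards, are shared out as $Z_0,\dots,Z_j$ for $X$ and $Z_j,\dots,Z_\ell$ for
the lower piece, which also keeps the lower contacts of $Y$. So, given the step,
the contacts of parent and child determine each other. The contacts of the child
also determine the step. Its index is the second entry of the child's type, and
it is an $A$-step exactly when $X$ has left contacts and the lowest one has the
same lower contacts as $X$.

Finally, an N-rectangle is gained exactly in $A$-steps, and an S-rectangle
exactly in full steps. A W-rectangle is gained exactly in $B$-steps where $Y$ is
the only N-rectangle, that is, in initial steps.
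\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\begin{scope}
\draw (0,0) rectangle (4,3);
\draw (0,1)--(4,1) (2,1)--(2,3) (2,2)--(4,2) (0,2.6)--(2,2.6);
\node at (3,2.5) {$Y$};
\node at (2,-0.5) {type $(3,1)$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\fill[black!15] (3.3,1) rectangle (4,3);
\draw (0,0) rectangle (4,3);
\draw (0,1)--(4,1) (2,1)--(2,3) (2,2)--(3.3,2) (0,2.6)--(2,2.6) (3.3,1)--(3.3,3);
\node at (3.65,2) {$X$};
\node at (2,-0.5) {$A_1$: type $(2,1)$};
\end{scope}
\begin{scope}[xshift=11cm]
\fill[black!15] (2,2.3) rectangle (4,3);
\draw (0,0) rectangle (4,3);
\draw (0,1)--(4,1) (2,1)--(2,3) (2,2)--(4,2) (0,2.6)--(2,2.6) (2,2.3)--(4,2.3);
\node at (3,2.65) {$X$};
\node at (2,-0.5) {$B_1$: type $(4,1)$};
\end{scope}
\end{tikzpicture}
\caption{A rectangulation and two of its five children.}\label{fig:rect}
\end{figure}

Now cut an inversion sequence just before each left-to-right maximum. This
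divides it into \emph{blocks} $Mw$, where $M$ is a single entry and no entry of
the word $w$ exceeds $M$.

\begin{lemma}\label{lem:blocks}
An inversion sequence lies in $I^{(7)}$, $I^{(8)}$ or $I^{(6)}$ if and only if
each entry exceeds all entries of earlier blocks and, in every block $Mw$,
respectively:
\begin{itemize}
\item[(7)] $w$ is weakly decreasing;
\item[(8)] $w$ is weakly increasing;
\item[(6)] the entries of $w$ other than $M$ are strictly increasing.
\end{itemize}
\end{lemma}

\begin{proof}
If an entry $y$ of a block $Mw$ is at most an entry $x$ of an earlier block,
then $xMy$ is a $010$ or a $120$. If two entries $x,y$ of $w$ violate (7), (8)
or (6), then $Mxy$ is, respectively, a $101$ or $201$, a $110$ or $210$, or a
$100$ or $210$. So the conditions are necessary.

Suppose they hold. In each pattern involved, the last letter is at most the
first, so an occurrence would lie within one block. This is impossible: each
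pattern of $I^{(7)}$ contains a strict ascent, each pattern of $I^{(8)}$ ends
with a strict descent, and each pattern of $I^{(6)}$ has a weakly decreasing
pair of letters below its maximum.
\end{proof}

Let $e$ be in one of these classes, with size $n$ and maximum $M$. Let $V$ be
the set of values at most $M$ that can be appended to $e$ without leaving the
class. The \emph{type} of $e$ is $(k,\ell)=(n-M,\,|V|-1)$.

\begin{prop}\label{prop:three}
Each of $I^{(6)},I^{(7)},I^{(8)}$ grows according to T1. The profile of a
sequence lists its number of zeros, its number of left-to-right maxima, its
bounce, and its number of high entries.
\end{prop}

\begin{proof}
The parent of a sequence is obtained by deleting the last entry, and we find the
children from Lemma~\ref{lem:blocks}. For $0\le i\le k-1$, appending $M+1+i$
starts a new block, gives bounce $k-i$, and replaces $V$ by
$\{M+1,\dots,M+1+i\}$. This is $A_i$. Appending $y\in V$ gives bounce $k+1$ and
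replaces $V$ by
\[
\{x\in V: x\le y\}\ \text{ in } I^{(7)},\qquad
\{x\in V: x\ge y\}\ \text{ in } I^{(8)},\qquad
\{x\in V: x>y\}\ \text{ in } I^{(6)},
\]
except that in $I^{(6)}$ the choice $y=M$, which is always available, leaves $V$
unchanged. In each class, as $y$ runs through $V$, the new set takes each of the
sizes $1,\dots,\ell+1$ once. These are the steps $B_0,\dots,B_\ell$.

The appended entry is a left-to-right maximum exactly in $A$-steps, and equals
$n$ exactly in full steps. It is $0$ exactly when it joins the first block, that
is, in initial steps.
\end{proof}

\subsection{The class $I(011,201)$}\label{sec:new}

A \emph{split} $u\spl v$ of a word is a factorization $uv$ in which every
positive entry of $v$ exceeds every entry of $u$. Either factor may be empty. We
use three facts.
\begin{itemize}
\item[(F1)] \emph{An inversion sequence avoids $011$ if and only if its positive
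entries are distinct.} This holds because its first entry is $0$.
\item[(F2)] \emph{If $u\spl v$ is a split and $u$ and $v$ avoid $201$, so does
$uv$.} Indeed, the last entry of an occurrence is positive and smaller than the
first, so the occurrence cannot start in $u$ and end in $v$.
\item[(F3)] \emph{A sequence $e\in J$ has a split just after each right-to-left
minimum $e_p$.} Indeed, let $x$ come before $e_p$ and $y$ after it. Then
$y>e_p\ge0$, so $x\ne y$ by (F1), and $x>y$ would make $x\,e_p\,y$ a $201$.
\end{itemize}

Call a split $u\spl v$ of $e\in J$ an \emph{$A$-split} if $v$ has no zero, and a
\emph{$B$-split} if $v$ has exactly one zero. The \emph{type} of $e$ is
$(k,\ell)$, where $e$ has $k$ $A$-splits and $\ell+1$ $B$-splits. We number the
splits of each kind from left to right, starting at $0$. Each $A$- or $B$-split
gives a child of $e$:
\begin{equation}\label{eq:move}
u\spl v\ \longmapsto\ u\,0\,v^+ ,
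\end{equation}
where $v^+$ is obtained from $v$ by adding $1$ to every positive entry and
replacing the zero, if there is one, by $\max u+1$. Note that $v^+$ is
order-isomorphic to $v$, and that its entries are distinct and exceed $\max u$.

For example, $010$ has type $(1,1)$. Its $A$-split $010\spl{}$ gives $0100$, and
its $B$-splits $0\spl10$ and $01\spl0$ give $0021$ and $0102$.

\begin{prop}\label{prop:J}
The class $J$ grows according to T1, where $A_i$ and $B_j$ apply~\eqref{eq:move}
to $A$-split number $i$ and $B$-split number $j$. The profile of a sequence lists
its number of high entries, its number of zeros, its number of right-to-left
minima, and its bounce.
\end{prop}

\begin{proof}
The sequence $0$ has type $(1,0)$. Let $e=uv\in J$ and let $e'=u0v^+$ be the
child given by~\eqref{eq:move}.

\emph{The child lies in $J$.} Each positive entry of $v$ moves one place to the
right and grows by one. The replacement of a zero is at most $|u|+1$ and stands
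at position at least $|u|+2$. So $e'$ is an inversion sequence. It avoids $011$
by (F1), and it avoids $201$ by (F2) applied to $u\spl0$ and $u0\spl v^+$.

\emph{Each sequence arises once.} Take any member of $J$ of size at least $2$.
It can be written in exactly one way as $u0w$ with no zero in $w$. By (F1) and
(F3), the entries of $w$ are distinct and exceed $\max u$. Hence there is
exactly one word $v$ such that $u\spl v$ is a split and $v^+=w$: replace
$\max u+1$ by $0$ if it occurs in $w$, and lower the other entries by one. The
word $v$ has at most one zero. The entries of $w$ move one place to the left and
drop by at least one, so $uv$ is an inversion sequence. It lies in $J$ by (F1)
and (F2).

\emph{The type of the child.} A $B$-split of $e'$ has the form
$u_1\spl u_20v^+$, where $u=u_1u_2$ and $u_2$ has no zero. The positive entries
of both $v$ and $v^+$ exceed $\max u$, so this is a split of $e'$ if and only if
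$u_1\spl u_2v$ is a split of $e$. Thus the $B$-splits of $e'$ correspond to the
splits of $e$ that are of the same kind as $u\spl v$ and lie weakly to its left.
There are $i+1$ of these for $A_i$, and $j+1$ for $B_j$.

An $A$-split of $e'$ lies to the right of the inserted zero. One of them is
$u0\spl v^+$. Any other candidate cuts $v^+$ at the place corresponding to a
factorization $v=v_1v_2$ with $v_1$ nonempty. It is a split if and only if every
entry of $v_2$ exceeds every entry of $v_1$, that is, if and only if
$uv_1\spl v_2$ is an $A$-split of $e$. Thus the number of $A$-splits of $e'$ is
one more than the number of $A$-splits of $e$ strictly to the right of
$u\spl v$. This gives $k-i$ for $A_i$, and $k+1$ for $B_j$.

So the types of the children are $(k-i,i)$ and $(k+1,j)$, as required.

\emph{The profile.} By (F3) and the definition of a split, the $A$-splits are
exactly the places just after right-to-left minima, so there are $k$ such
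minima. The number of zeros grows by one in $A$-steps and is unchanged in
$B$-steps. The maximum grows by one unless $v$ is empty, in which case it is
unchanged. So the bounce grows exactly in full steps.

It remains to count high entries. A step is initial exactly when $e'$ has only
one zero, that is, when $u$ is empty. Then (F1) forces $e=01\cdots(n-1)$ and
$e'=01\cdots n$, so one high entry is gained. Suppose $u$ is nonempty. The
inserted zero is not high. A zero in $v$ is not high, and neither is its
replacement, since $\max u+1\le|u|$. Every other entry is high in $e'$ if and
only if it was high in $e$. So the number of high entries is unchanged.
\end{proof}

\subsection{Summary: the main theorem}\label{sec:summary}

The following statement contains Theorems~4, 6 and~11 of~\cite{AP}, together
with the correspondence between statistics and sides found there.

\begin{theorem}\label{thm:main}
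For every $n\ge1$,
\[
|R^s_n(\top)|=|I^{(6)}_n|=|I^{(7)}_n|=|I^{(8)}_n|=|I_n(011,201)|.
\]
There are bijections between these five sets under which the statistics in each
row of the following table agree.
\begin{center}
\begin{tabular}{c|l|l|l}
 & $R^s(\top)$ & $I^{(6)},\ I^{(7)},\ I^{(8)}$ & $I(011,201)$\\ \hline
$a$ & W-rectangles & zeros & high entries\\
$b$ & N-rectangles & left-to-right maxima & zeros\\
$c$ & E-rectangles & bounce & right-to-left minima\\
$d$ & S-rectangles & high entries & bounce
\end{tabular}
\end{center}
Moreover, on each of the five sets, $(a,b,c,d)$ and $(c,b,a,d)$ have the same
distribution.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:rect}, \ref{prop:three} and~\ref{prop:J}, each set is
in bijection with the paths of $n-1$ steps from the root of T1, and $(a,b,c,d)$
is the profile of the path. Reflection in a vertical line is an involution on
$R^s_n(\top)$ that exchanges $a$ and $c$ and fixes $b$ and $d$. The bijections
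carry it to the other four sets.
\end{proof}

The version for $\bot$-avoiding rectangulations, used in~\cite{AP} for $J$,
follows by reflection in a horizontal line, which exchanges N and S.

The resulting bijection $I^{(7)}\to J$ can be carried out in one pass. Start
with the sequence $0$ and read the entries $e_2,\dots,e_n$ of $e\in I^{(7)}$ in
turn. Let $\mu$ be the largest entry in the blocks before that of $e_p$, with
$\mu=-1$ if there are none. Apply~\eqref{eq:move} to $A$-split number
$e_p-\mu-1$ if $e_p$ starts a block, and to $B$-split number $e_p-\mu-1$
otherwise. Table~\ref{tab:ex} gives an example.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c}
$I^{(7)}$ & $J$ & type & next step\\ \hline
$0$        & ${}\spl0$      & $(1,0)$ & $B_0$\\
$00$       & ${}\spl01$     & $(2,0)$ & $B_0$\\
$000$      & $012\spl{}$    & $(3,0)$ & $A_2$\\
$0003$     & $01\spl20$     & $(1,2)$ & $B_1$\\
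$00032$    & $0\spl1032$    & $(2,1)$ & $B_0$\\
$000321$   & $0021\spl43$   & $(3,0)$ & $A_1$\\
$0003215$  & $0021\spl054$  & $(2,1)$ & $B_1$\\
$00032155$ & $00210365$     & $(3,1)$ &
\end{tabular}
\caption{The bijection sends $00032155$ to $00210365$. Both have profile
$(3,3,3,2)$. The bar marks the split used in the next step.}\label{tab:ex}
\end{table}

\section{Concluding remarks}

The equality $|I_n(011,201)|=|I^{(8)}_n|$ conjectured by Yan and Lin needs only
Propositions~\ref{prop:three} and~\ref{prop:J}. Rectangulations enter
Theorem~\ref{thm:main} as one of the five classes, and as the place where the
symmetry between $a$ and $c$ is visible. Since
$|I_n(011,201)|=|I_n(011,210)|$ by~\cite[Theorem~8.1]{YL}, the class
$I(011,210)$ is also counted by A279555.

Our bijections are defined step by step along T1. The paper~\cite{AP} also gives
non-recursive descriptions of its own bijections. These are not needed for
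Theorem~\ref{thm:main}, and we have not rederived them.

\end{document}
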